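# Nonequilibrium bosonic dynamical mean-field theory as an exact limit of the Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the equations of nonequilibrium bosonic dynamical mean-field theory (BDMFT), with a condensate and a hybridization function that are both of order one, are an exact limit of the Bose-Hubbard model on the Bethe lattice. The hopping is scaled as $z^{-1/2}$, where $z$ is the coordination number, and the initial product state carries its condensate in a sign-modulated eigenmode of the lattice. The thermodynamic limit is taken first, and the local Fock space is not truncated. On every finite time interval the condensate, the local density matrix and the Nambu Green's function converge with an error $O(z^{-1/2})$, uniformly in the interaction protocol. We also prove that the BDMFT equations have a unique global solution, which conserves the density. The main tool is an exponential bound on the occupation number that is uniform in $z$.

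## I. Introduction

Bosonic atoms in an optical lattice can be quenched far from equilibrium and then followed in real time, as in the collapse-and-revival experiment of Greiner *et al.* [1]. The underlying Bose-Hubbard model [2] is hard to solve in this regime. In one dimension, density matrix renormalization group calculations reach short times [3]. In higher dimensions one often uses Gutzwiller mean-field dynamics [4], in which particles outside the condensate cannot move.

Bosonic dynamical mean-field theory (BDMFT) [5–7] restores this motion through a hybridization function $\boldsymbol\Delta$. Strand, Eckstein and Werner [8] extended it to real time and found damping and thermalization after quenches. They obtained their equations by truncating a cumulant expansion at second order, without an error estimate.

Whether BDMFT is the limit of any lattice Hamiltonian has been a difficulty from the start. A uniform condensate requires hopping of order $1/z$, while a finite $\boldsymbol\Delta$ requires hopping of order $z^{-1/2}$. Byczuk and Vollhardt [5] therefore scaled different terms of the action differently. References [6–8] keep the $1/z$ scaling and treat $\boldsymbol\Delta$ as a correction that vanishes as $z\to\infty$.

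The closest rigorous results are due to Farhat, Périce and Petrat. For hopping of order $1/z$ they proved convergence of the dynamics [9] and of the ground-state energy [10] to the Gutzwiller theory, that is, to $\boldsymbol\Delta=0$. Cavity recursions at finite $z$ are known in equilibrium [11] and, for spins, in real time [12]. A central limit theorem for one system coupled to many prescribed reservoirs appears in Ref. [13], and the solvability of approximate fermionic DMFT equations is studied in Ref. [14]. To our knowledge, there is no proof that the interacting BDMFT equations with $\boldsymbol\Delta\neq0$ are the limit of a lattice dynamics, or that they are globally solvable.

Here we prove both statements for initial product states. We use hopping of order $z^{-1/2}$ and let the condensate change sign from site to site, so that the fields from the $z$ neighbors add up to a quantity of order one. The limit is the set of real-time equations of Ref. [8], including the cavity correction to the symmetry-breaking field.

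Section II defines the lattice and impurity models. Section III states the two theorems and checks them in simple cases, and Sec. IV concludes. The proofs are in three appendices, which treat the impurity model (A), the cavity construction (B) and the thermodynamic limit (C).

## II. Theory

### A. Bose-Hubbard model and initial state

On the Bethe lattice with coordination number $z\ge3$, let

$$
H(t)=-g\sum_{\langle i,j\rangle}(b_i^\dagger b_j+b_j^\dagger b_i)+\sum_i h_i(t),\qquad
h(t)=\frac{U(t)}2n(n-1)-\mu(t)n, \tag{1}
$$

with $g=z^{-1/2}$. The real functions $U$ and $\mu$ need only be locally integrable. For $z\to\infty$ the density of states is a semicircle on $[-2,2]$.

Choose an integer $m$ with the parity of $z$ and $|m|\le z-2$. Starting from $s_0=1$ and working outwards, assign signs $s_i=\pm1$ so that every site has $(z+m)/2$ neighbors of its own sign. Then

$$
g\sum_{j\sim i}s_j=\lambda s_i,\qquad \lambda=m/\sqrt z . \tag{2}
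$$

The initial state is a product. Sites with $s_i=1$ start in a density matrix $\rho$, and the others in $(-1)^n\rho(-1)^n$. We assume

$$
\mathrm{Tr}\,\rho\,e^{\alpha n}\le\mathcal M<\infty\quad\text{for some }\alpha\in(0,1], \tag{3}
$$

and write $\bar n=\mathrm{Tr}\,\rho n$. Examples are Fock states, coherent states and Gibbs states of the atomic limit. If $\rho$ commutes with $n$, the signs drop out and the initial state is uniform.

We consider three quantities at site $0$: the condensate $\phi_z(t)=\langle b_0(t)\rangle$, the reduced density matrix $\rho_z(t)$, and the connected Nambu Green's function $\mathbf G_z(t,t')$. They are defined on the ball of radius $L$ with open boundary, in the limit $L\to\infty$ at fixed $z$.

### B. Nonequilibrium bosonic dynamical mean-field theory

Let $\mathcal C$ be the contour $0\to T\to0$ with initial density matrix $\rho$. Put $\mathbf b^\dagger=(b^\dagger,b)$ and $\boldsymbol\Phi^\dagger=(\phi^*,\phi)$. The BDMFT equations are

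$$
\begin{aligned}
\mathcal S&=\int_{\mathcal C}dt\,\big[h(t)-\boldsymbol\Phi_{\rm eff}^\dagger(t)\mathbf b(t)\big]+\frac12\iint_{\mathcal C}dt\,dt'\,\mathbf b^\dagger(t)\boldsymbol\Delta(t,t')\mathbf b(t'),\\
\boldsymbol\Phi^\dagger_{\rm eff}(t)&=\lambda\boldsymbol\Phi^\dagger(t)+\int_{\mathcal C}dt'\,\boldsymbol\Phi^\dagger(t')\boldsymbol\Delta(t',t),\\
\phi(t)&=\langle b(t)\rangle_{\mathcal S},\qquad
\boldsymbol\Delta(t,t')=\mathbf G(t,t')=-i\langle\mathcal T_{\mathcal C}\,\mathbf b(t)\mathbf b^\dagger(t')\rangle_{\mathcal S}+i\boldsymbol\Phi(t)\boldsymbol\Phi^\dagger(t').
\end{aligned}\tag{4}
$$

Reference [8] uses $\boldsymbol\Delta=(3J)^2\mathbf G$ and a condensate coupling $6J$. In units of $3J$ this is $\lambda=2$, which Eq. (2) realizes exactly for $z=4k^2$ and $m=4k$.

### C. Hamiltonian form of the impurity model

We give Eq. (4) a precise meaning through a Gaussian bath. Purify $\rho$ by a vector $\omega$ in the space $\mathfrak h$ of the site and an ancilla. Let $c(t)$ be $b$ in the interaction picture of $h$. This operator lowers $n$ by one and satisfies $c^\dagger c=n$. Our estimates use nothing else about it, so they do not depend on $U$ or $\mu$.

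The bath is the Fock space $\Gamma(\mathfrak k)$ over a Hilbert space $\mathfrak k$, with operators $a,a^\dagger$ and number operator $\mathcal N$. The *data* of the model are continuous functions $\phi(t),f(t)\in\mathbb C$ and $\xi(t),\eta(t)\in\mathfrak k$. They define

$$
K=-(d^\dagger Y+dY^\dagger),\qquad d=c-\phi,\qquad Y=f+\Xi,\qquad \Xi=a^\dagger(\xi)+a(\eta). \tag{5}
$$

Let $V(t,s)$ be the propagator of $K(t)$, let $V(t)=V(t,0)$, and let $\Omega=\omega\otimes\text{vacuum}$. With $Q=1-|\Omega\rangle\langle\Omega|$, the *output* of the model is

$$
\phi^{\rm o}=\langle\Omega,x\rangle,\quad \xi^{\rm o}=Qx,\quad\eta^{\rm o}=Qy,\qquad
x=V^\dagger cV\Omega,\quad y=V^\dagger c^\dagger V\Omega. \tag{6}
$$

For $f=\lambda\phi$, integrating out the bath gives the action (4) up to a constant, with $\boldsymbol\Delta=-i\langle\mathcal T_{\mathcal C}\boldsymbol\Xi\boldsymbol\Xi^\dagger\rangle$. The components of $i\boldsymbol\Delta$ are the scalar products among the vectors $\xi(t),\eta(t')$. Those of $i\mathbf G$ are the corresponding scalar products among $\xi^{\rm o}(t),\eta^{\rm o}(t')$.

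A *solution* of Eq. (4) is therefore a set of data with $f=\lambda\phi$ and $\phi^{\rm o}=\phi$, for which $(\xi^{\rm o},\eta^{\rm o})$ and $(\xi,\eta)$ have the same scalar products. Only the span of the vectors $\xi(t),\eta(t)$ couples to the site. Data with the same $\phi$, $f$ and scalar products thus describe the same model, and we call them *realizations* of it.

## III. Results

### A. Solvability and exactness

**Theorem 1.** *Assume (3). For every real $\lambda$ and every $T$, Eq. (4) has a unique solution $(\phi,\mathbf G)$ on $[0,T]$. It satisfies $\langle n(t)\rangle=\bar n$, and all moments of $n$ are bounded on $[0,T]$.*

Let $\rho_{\rm imp}(t)$ be the density matrix of the impurity site in this solution.

**Theorem 2.** *Assume (3). The limits $L\to\infty$ defining $\phi_z$, $\rho_z$ and $\mathbf G_z$ exist. For all $T$ and $\lambda_0$ there are constants $C$, $z_0$ and $\theta>0$, depending only on $T,\lambda_0,\alpha,\mathcal M$, with the following property. If $z\ge z_0$ and $|\lambda|\le\lambda_0$, then for all times up to $T$*

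$$
|\phi_z-\phi|+\|\mathbf G_z-\mathbf G\|+\big\|(n+1)(\rho_z-\rho_{\rm imp})(n+1)\big\|_1\le\frac C{\sqrt z}, \tag{7}
$$

$$
\mathrm{Tr}\,\rho_z(t)\,e^{\theta n}\le e\mathcal M. \tag{8}
$$

The weighted trace norm in Eq. (7) controls, in particular, the double occupancy $\langle n^2\rangle$. There is no smallness condition on $T$, on the density or on the interaction.

### B. Outline of the proof

As in the usual cavity construction [8,15], we view a site as the root of independent branches. If few branches are excited and their occupations are moderate, they act on the root as a Gaussian bath. We count excited branches in the way that excitations are counted in mean-field limits [9,16,17].

Two further problems arise. First, $b$ is unbounded, so a rare large occupation deep in the tree might be amplified on its way to the root. We control this with an exponential weight that is nested through all generations. Its growth rate depends on the weight of a single excitation, which threatens to make the estimate circular. We avoid the circularity by bounding that weight separately, in the Gaussian model.

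Second, the field on the root is $z^{-1/2}$ times a sum of $z$ condensate amplitudes, so errors might grow by a factor $\sqrt z$ per generation. They do not, because branches attached through bonds of opposite sign differ in only one child.

### C. Analytic benchmarks

For $U=\mu=0$, Eq. (2) gives $\phi_z(t)=e^{i\lambda t}\phi_z(0)$ for every $z$. The impurity model gives $i\dot\phi=-\lambda\phi-\langle\Xi\rangle$, and $\langle\Xi\rangle=0$ by Eq. (A5) below. The two agree because the bath couples to $b-\phi$ rather than to $b$. This is the role of the integral in $\boldsymbol\Phi_{\rm eff}$.

For a Mott state $\rho=|\bar n\rangle\langle\bar n|$, the Gutzwiller evolution is stationary. In contrast, $V(t)\Omega=\Omega-itK(0)\Omega+o(t)$, together with $\|\xi(0)\|^2=\bar n$ and $\|\eta(0)\|^2=\bar n+1$, gives

$$
\langle n^2\rangle-\bar n^2=2\bar n(\bar n+1)t^2+o(t^2).
$$

The limit in Theorem 2 thus retains hopping processes that are absent from the limit of Ref. [9].

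## IV. Conclusions

The real-time BDMFT equations with a semicircular density of states are globally solvable, and they are the exact large-$z$ limit of a Bose-Hubbard Hamiltonian, with or without a condensate. In this setting the cumulants neglected in Ref. [8] change local quantities by $O(z^{-1/2})$, while the hybridization term stays finite.

The theorems have definite limits. They concern the Bethe lattice and the exact impurity solution, and give no error bound for the cubic lattice or for the non-crossing approximation. Correlated states are covered if they are prepared from a product state by a finite ramp, but the interacting Gibbs states used in Ref. [8] are not. The modulated condensate is an excited state, so there is no conflict with the equilibrium scaling arguments of Refs. [5,7]. Finally, our constants grow rapidly with $T$, and we make no claim about thermalization as $t\to\infty$.

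## Appendix A: The impurity model

We write $\langle O\rangle_\psi=\langle\psi,O\psi\rangle$ and $N=1+n+\mathcal N$. The symbol $O^\#$ stands for $O$ or $O^\dagger$, and $\Gamma$, $d\Gamma$ denote second quantization.

### 1. Weighted estimates

**Lemma 1.** *Let $B\ge1$ be a bounded operator on $\mathfrak k$, and put $M_\theta=e^{\theta n}\otimes\Gamma(1+\theta B)$. Suppose that $|\phi|$, $|f|$, $\|B^{1/2}\xi\|$ and $\|B^{1/2}\eta\|$ are at most $R$ on $[0,T]$. There are $\gamma=\gamma(R)$ and $C=C(R,T,p)$ such that, for $0<\theta\le1$ and $p\geq0$,*

$$
\langle M_{\theta e^{-\gamma|t-s|}}\rangle_{V(t,s)\psi}\le e\,\langle M_\theta\rangle_\psi, \tag{A1}
$$

$$
\|N^pV(t,s)\psi\|\le C\|N^p\psi\|. \tag{A2}
$$

*For a second such set of data on $\mathfrak k$, at distance $\delta=|\phi-\phi'|+|f-f'|+\|\xi-\xi'\|+\|\eta-\eta'\|$,*

$$
\|N^p(V-V')(t,s)\psi\|\le C\Big|\int_s^t\delta\,\Big|\;\|N^{p+1}\psi\|. \tag{A3}
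$$

*Proof.* First compress $K$ to the subspace $N\le q$, where it is bounded. This projection commutes with all the weights, and the estimates below are uniform in $q$.

Put $S=(1+\theta B)^{1/2}$, $E=\theta B/(1+\theta B)$ and $\chi=M_\theta^{1/2}V(t,s)\psi$. For $t\ge s$ and $\dot\theta=-\gamma\theta$,

$$
\partial_t\|\chi\|^2=2\,\mathrm{Im}\langle M_\theta^{1/2}KM_\theta^{-1/2}\rangle_\chi-\gamma\langle\theta n+d\Gamma(E)\rangle_\chi .
$$

The terms of $K$ containing $f$ contribute at most $C(R)\,\theta\langle n+1\rangle_\chi$. The others come in pairs $u\,a(\zeta)+\text{h.c.}$, where $\zeta\in\{\xi,\eta\}$ and $u$ is, up to sign, $c^\#$, $\phi$ or $\phi^*$. If $u$ changes $n$ by $\nu$, the pair contributes $2\,\mathrm{Im}\langle u\,a(\zeta')\rangle_\chi$, where

$$
\zeta'=e^{-\nu\theta/2}S^{-1}(e^{\nu\theta}-1-\theta B)\zeta=E^{1/2}\zeta'',\qquad \|\zeta''\|\le5\sqrt\theta\,R .
$$

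Since $\|a(E^{1/2}\zeta'')\chi\|\le\|\zeta''\|\,\|d\Gamma(E)^{1/2}\chi\|$, this is at most $C(R)\langle\theta(n+1)+d\Gamma(E)\rangle_\chi$. For large enough $\gamma(R)$ we obtain $\partial_t\|\chi\|^2\le\gamma\theta\|\chi\|^2$. This proves (A1), because $\int\gamma\theta\,dt\le1$. The case $t<s$ is the same.

Each term of $K$ changes $N$ by at most two and is bounded by a multiple of $N$. Hence $|\langle[K,N^{2p}]\rangle_\psi|\le C\|N^p\psi\|^2$, which gives (A2). Duhamel's formula and $\|N^p(K-K')\psi\|\le C\delta\|N^{p+1}\psi\|$ give (A3).

In the same way, the propagators with cutoffs $q<q'$ satisfy $\|N^p(V_q-V_{q'})\psi\|\le Cq^{-1}\|N^{p+2}\psi\|$. Their limit defines the unitary $V$, which solves the Schrödinger equation on $\bigcap_p\mathrm{dom}\,N^p$. The bounds pass to the limit by lower semicontinuity. ∎

Write $x-x'=V^\dagger c(V-V')\Omega+(V-V')^\dagger cV'\Omega$, and similarly for $y$. Lemma 1 with $B=1$ then gives

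$$
\big(|\phi^{\rm o}-\phi'^{\rm o}|+\|\xi^{\rm o}-\xi'^{\rm o}\|+\|\eta^{\rm o}-\eta'^{\rm o}\|\big)(t)\le C\int_0^t\delta . \tag{A4}
$$

### 2. Proof of Theorem 1

*Conservation.* Take a solution, put $\Psi=V(t)\Omega$, and write times as subscripts. Commuting $a(\zeta)$ through $V(t)$ gives

$$
V(t)^\dagger a(\zeta)\Psi=i\int_0^tdu\,\big[\langle\zeta,\xi_u\rangle\eta^{\rm o}_u+\langle\zeta,\eta_u\rangle\xi^{\rm o}_u\big]. \tag{A5}
$$

The right side is orthogonal to $\Omega$, so $\langle\Xi\rangle_\Psi=0$. Because input and output have the same scalar products, both $\langle c\Psi,a(\eta_t)\Psi\rangle$ and $\langle c^\dagger\Psi,a(\xi_t)\Psi\rangle$ equal

$$
I=i\int_0^tdu\,\big[\langle\eta_t,\xi_u\rangle\langle\xi_t,\eta_u\rangle+\langle\eta_t,\eta_u\rangle\langle\xi_t,\xi_u\rangle\big].
$$

Thus $\langle c^\dagger Y\rangle_\Psi=\lambda|\phi|^2+I+I^*$ is real, and $\partial_t\langle n\rangle=-2\,\mathrm{Im}\langle c^\dagger Y\rangle_\Psi=0$. It follows that

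$$
|\phi|^2+\|\xi\|^2+\|\eta\|^2=2\bar n+1-|\phi|^2\le2\bar n+1. \tag{A6}
$$

*Existence.* Take $\mathfrak k=\ell^2$ and fix an isometry from $\mathfrak h\otimes\Gamma(\mathfrak k)$ into $\mathfrak k$, so that outputs can serve as inputs. Map $(\phi,\xi,\eta)$, with $f=\lambda\phi$, to its output. Then project, at each time, onto the ball of radius $(2\bar n+2)^{1/2}$ in $\mathbb C\oplus\mathfrak k\oplus\mathfrak k$.

By (A4), the $k$th iterate of this map has Lipschitz constant at most $(CT)^k/k!$ on continuous paths in the ball. The map therefore has a fixed point. This is a solution up to the first time at which its output reaches the boundary of the ball, and by (A6) there is no such time. The moment bounds follow from (A2).

*Uniqueness.* Realize two solutions in a common space $\mathfrak k$, for example a direct sum. Their outputs are new realizations of the same two solutions, in the common space $\mathfrak h\otimes\Gamma(\mathfrak k)$. After $k$ repetitions, (A4) and (A6) bound their distance by $C(CT)^k/k!$. Hence the two solutions have the same $\phi$ and the same scalar products. ∎

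## Appendix B: Cavity construction

Let $(\phi,\xi,\eta)$ be the solution from Theorem 1, and put $R=(1+\lambda_0)(2\bar n+1)^{1/2}+1$. Constants $C$ depend only on $T,\lambda_0,\alpha,\mathcal M$. Constants $C'$ may also depend on a number $\varepsilon_0\le1/4$, which is fixed in Lemma 4.

In this appendix the tree is finite, and each site is restricted to $n\le\Lambda$. The cutoff $\Lambda\ge z$ may depend on the distance from the center. We write $\beta$ and $c_\Lambda$ for the truncated $b$ and $c$, and replace $\omega$ by its normalized projection $\omega_\Lambda$, which still satisfies (3). All lattice operators are then bounded. No constant depends on the cutoffs or on $L$.

### 1. Branches

The transformation $b_i\to s_ib_i$ makes the initial state uniform and gives the bonds signs $\sigma_{ij}=s_is_j$, with $\sum_j\sigma_{ij}=m$. With $d_i=\beta_i-\phi(t)$, consider

$$
\sum_i\big[h_i-\lambda(\phi\, d_i^\dagger+\text{h.c.})\big]-g\sum_{\langle i,j\rangle}\sigma_{ij}(d_i^\dagger d_j+\text{h.c.}). \tag{B1}
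$$

At each interior site the terms linear in $\beta_i^\#$ cancel, since $gm=\lambda$. Thus (B1) is the truncated Bose-Hubbard Hamiltonian, up to a constant and terms on the leaves. We will add further terms on the leaves. Appendix C shows that such terms have no effect as $L\to\infty$.

A *branch* $j$ consists of a space $\mathcal H_j$, a unit vector $\Omega_j$, and Heisenberg operators $A_j(t)$ and $n_j(t)$. We put $P_j=|\Omega_j\rangle\langle\Omega_j|$, $Q_j=1-P_j$, and

$$
e_j=\langle A_j\rangle_{\Omega_j},\quad \xi_j=Q_jA_j\Omega_j,\quad\eta_j=Q_jA_j^\dagger\Omega_j,\quad A_j^\circ=A_j-e_j .
$$

Then

$$
A_j^\circ=|\xi_j\rangle\langle\Omega_j|+|\Omega_j\rangle\langle\eta_j|+Q_jA_j^\circ Q_j. \tag{B2}
$$

The *boundary branch* has $\mathcal H_j=\mathbb C\Omega_j\oplus\mathfrak k$, $A_j=|\xi\rangle\langle\Omega_j|+|\Omega_j\rangle\langle\eta|$ and $n_j=0$.

A *star* joins one site to $k\le z$ branches, its children, through bonds with signs $\sigma_j$. Its space $\mathcal H$ is the tensor product, and its initial vector is $\Omega=\omega_\Lambda\otimes\bigotimes_j\Omega_j$. Its propagator $V$ is generated by

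$$
K=-(d^\dagger Y+dY^\dagger),\quad d=c_\Lambda-\phi,\quad Y=f+g\sum_j\sigma_jA_j^\circ,\quad f=\lambda\phi+g\sum_j\sigma_je_j. \tag{B3}
$$

A star is itself a branch, labeled $\star$, with $A_\star=V^\dagger dV$ and $n_\star=V^\dagger nV$.

At height $0$, both types $\sigma=\pm1$ are the boundary branch. The branch of type $\sigma$ and height $\ell+1$ is a star with $z-1$ children of height $\ell$ and $\sum_j\sigma_j=m-\sigma$, where child $j$ has type $\sigma_j$. The center has $z$ such children of height $L$, with $\sum_j\sigma_j=m$. Equation (B3) is the coupling of a site to its subtrees in their interaction picture. The center therefore evolves according to (B1), with boundary branches attached to the leaves.

### 2. Nested weights

Let $\varepsilon(t)=\varepsilon_0e^{-t}$. The boundary branch has weight $W_j=1$. For a star define

$$
w_j=P_j+e^\theta Q_jW_j(\varepsilon(t)\theta,t)Q_j,\qquad
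\widetilde W(\theta,t)=e^{\theta n}\otimes\bigotimes_jw_j,\qquad W_\star=V^\dagger\widetilde WV. \tag{B4}
$$

By induction, each weight is a power series in $\theta$ with positive semidefinite coefficients and constant term $1$. It commutes with the occupation of its root. With $D_j=\theta\partial_\theta W_j$, we have

$$
W_j-1\le D_j,\qquad\theta n_jW_j\le D_j,\qquad W_j(\theta)^2\le W_j(2\theta). \tag{B5}
$$

The last bound follows inductively from $(QWQ)^2\le QW^2Q$. Since $W_j(\theta)\ge1+\theta n_j$, we also have

$$
\widetilde W\ge e^{\theta(n+\mathcal N)}\Big(1+\varepsilon\theta\sum_jQ_jn_jQ_j\Big),\qquad\mathcal N=\sum_jQ_j. \tag{B6}
$$

Put $\theta_*(t)=\alpha e^{-\kappa t}$, where $\kappa$ is fixed in Lemma 2. A branch is *regular* if, for $0\le u\le t\le T$ and $0\le\theta\le\theta_*(t)$,

$$
\partial_tW_j\le\kappa(D_j+\theta W_j), \tag{R1}
$$

$$
\langle W_j(\varepsilon(t)\theta,t)-1\rangle_\zeta\le\theta\qquad\text{for }\zeta=\Omega_j,\ \xi_j(u),\ \eta_j(u). \tag{R2}
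$$

A star is *admissible* if its children are regular and $|f|,|e_j|,\|\xi_j\|,\|\eta_j\|\le R$. For its children, (R2) implies

$$
\langle w_j-1\rangle_\zeta\le(2R^2+3)\theta\qquad\text{for }\zeta=\xi_j(u),\ \eta_j(u). \tag{B7}
$$

**Lemma 2.** *If $\kappa=C/\varepsilon_0$ with $C$ large enough, every admissible star satisfies (R1).*

*Proof.* Fix a vector $\psi$. Put $\mathsf n=\langle(n+1)\widetilde W\rangle_\psi$ and $\mathsf q_j=\langle Q_j\widetilde W\rangle_\psi$. Let $\mathsf d_j$ be the expectation of $\widetilde W$ with $w_j$ replaced by $e^\theta Q_jD_j(\varepsilon\theta,t)Q_j$. Let $\mathsf q$ and $\mathsf d$ be the sums over $j$. Using $\dot\varepsilon=-\varepsilon$ and (R1) for the children,

$$
\langle\theta\partial_\theta\widetilde W+\theta\widetilde W\rangle_\psi=\theta\mathsf n+\theta\mathsf q+\mathsf d,\qquad
\langle\partial_t\widetilde W\rangle_\psi\le(\kappa-1)\mathsf d+\kappa\varepsilon\theta\mathsf q .
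$$

It is therefore enough to prove

$$
|\langle[K,\widetilde W]\rangle_\psi|\le C\varepsilon^{-1}\theta\mathsf n+\theta\mathsf q+\mathsf d. \tag{B8}
$$

The left side is at most $2|\langle[d^\dagger Y,\widetilde W]\rangle_\psi|$. With $\mathbf w=\bigotimes_jw_j$,

$$
[d^\dagger Y,\widetilde W]=e^{\theta n/2}\big(\theta u_1\otimes Y\mathbf w+u_2\otimes[Y,\mathbf w]\big)e^{\theta n/2},
$$

where $u_1=-2\theta^{-1}\sinh(\theta/2)\,c_\Lambda^\dagger$ and $u_2=e^{\theta/2}c_\Lambda^\dagger-\phi^*$. These two operators and their adjoints are bounded by $C(n+1)^{1/2}$. The term $f$ in $Y$ contributes at most $C\theta\mathsf n$.

For the other terms, consider one child, drop its index, and write $W=W(\varepsilon\theta,t)$. We must bound $[A^\circ,w]$ and $\theta A^\circ w=\theta wA^\circ+\theta[A^\circ,w]$. If the child is a star, its root operator $\beta=A+\phi$ satisfies $\beta W=e^{\varepsilon\theta}W\beta$. Equation (B2) then gives

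$$
\begin{aligned}
[A^\circ,w]={}&|\Omega\rangle\langle(w-1)\eta|-|(w-1)\xi\rangle\langle\Omega|\\
&+e^\theta\big\{(e^{\varepsilon\theta}-1)QW\beta Q-|\xi\rangle\langle\Omega|(W-1)Q+Q(W-1)|\Omega\rangle\langle\eta|\big\},\\
wA^\circ={}&|\Omega\rangle\langle\eta|+|\xi\rangle\langle\Omega|+|(w-1)\xi\rangle\langle\Omega|+e^\theta\big\{QWA^\circ Q-Q(W-1)|\Omega\rangle\langle\eta|\big\}.
\end{aligned}
$$

For a boundary branch the curly brackets are absent.

Put $X=Q(\theta W+D)Q$. By (B5), $w-1\le2X$. For $\zeta=\xi,\eta$ and any vector $v$, the Cauchy-Schwarz inequality, (B5), (B7) and (R2) give

$$
\theta|\langle\zeta,v\rangle|+|\langle(w-1)\zeta,v\rangle|+|\langle\Omega,(W-1)Qv\rangle|+\theta\|W^{1/2}Qv\|\le C\sqrt\theta\,\|X^{1/2}v\|,
$$

$$
\theta\|W^{1/2}\beta Qv\|\le\theta\langle nW\rangle_{Qv}^{1/2}\le\sqrt{\theta/\varepsilon}\,\|X^{1/2}v\|.
$$

Consequently, for each term $Z$ of $[A^\circ,w]$ and of $\theta wA^\circ$, either $Z$ or $Z^\dagger$ has the form $w^{1/2}Z'X^{1/2}$ with $\|Z'\|\le C\sqrt{\theta/\varepsilon}$.

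The operators $u_1,u_2$ act on a different tensor factor, so we may always apply them on the side of $w^{1/2}$. Child $j$ then contributes at most $Cg(\theta\mathsf n/\varepsilon)^{1/2}(\theta\mathsf q_j+\mathsf d_j)^{1/2}$. Since $g^2k\le1$, the sum over $j$ is at most $C(\theta\mathsf n/\varepsilon)^{1/2}(\theta\mathsf q+\mathsf d)^{1/2}$. This proves (B8). ∎

Integrating (R1) along $\dot\theta=-\kappa\theta$ gives, for $s\le t$ and $0<r\le1$,

$$
W_\star(r\theta_*(t),t)\le e\,W_\star(r\theta_*(s),s). \tag{B9}
$$

Initially $\langle W_\star(\alpha,0)\rangle_\Omega\le\mathcal M$. Moreover, $\langle\widetilde W(\theta/2)\rangle_{c_\Lambda^\#\psi}\le C\theta^{-1}\langle\widetilde W(\theta)\rangle_\psi$. Hence every star satisfying (R1) obeys, for $p\le2$ and $s_1\le\dots\le s_p\le t$,

$$
\langle\widetilde W(2^{-p}\theta_*(t),t)\rangle_\psi\le C',\qquad
\psi=V(t,s_p)c_\Lambda^\#(s_p)\cdots c_\Lambda^\#(s_1)V(s_1)\Omega. \tag{B10}
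$$

### 3. Gaussian approximation

Put $\mathfrak k_j=Q_j\mathcal H_j$. Identify $\mathcal H_j$ with the zero- and one-particle part of $\Gamma(\mathfrak k_j)$, so that $\mathcal H\subset\mathfrak h\otimes\Gamma(\bigoplus_j\mathfrak k_j)$. Let $K_G$, $V_G$ and $\Omega_G$ belong to the untruncated impurity model with data

$$
\phi,\qquad f,\qquad\xi_G=g\bigoplus_j\sigma_j\xi_j,\qquad\eta_G=g\bigoplus_j\sigma_j\eta_j. \tag{B11}
$$

**Lemma 3.** *For an admissible star and $s\le t\le T$,*

$$
\|N(V(t)\Omega-V_G(t)\Omega_G)\|+\|V(t,s)c^\#_\Lambda(s)V(s)\Omega-V_G(t,s)c^\#(s)V_G(s)\Omega_G\|\le C'g.
$$

*Proof.* On $\mathcal H$, Eq. (B2) gives $Y_G-Y=g\sum_j\sigma_jZ_j$, with $Z_j=(a^\dagger(\xi_j)-Q_jA_j^\circ)Q_j$. The difference $Y_G^\dagger-Y^\dagger$ has the same form.

Decompose the space according to the set of children that are not in their vacuum. Each $Z_j$ preserves this set and vanishes unless $j$ belongs to it. In each sector of $\mathcal H$ the sum therefore has only $\mathcal N$ terms, and

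$$
\Big\|\sum_j\sigma_jZ_j\psi\Big\|^2\le\sum_j\|Z_j\mathcal N^{1/2}\psi\|^2\le C\Big\langle\mathcal N\sum_jQ_j(n_j+1)Q_j\Big\rangle_\psi .
$$

Since $\Lambda\ge z$, we also have $\|(c-c_\Lambda)^\#\psi\|\le g\|N\psi\|$ and $\|N(\Omega-\Omega_G)\|\le Cg$. Together with (B6), these bounds give

$$
\|N(K_G-K)\psi\|^2\le Cg^2\Big\langle N^5\Big(1+\sum_jQ_jn_jQ_j\Big)\Big\rangle_\psi\le C'g^2\langle\widetilde W(\theta_*(t)/2,t)\rangle_\psi .
$$

Insert this in

$$
(V-V_G)(t,s)=i\int_s^tdu\,V_G(t,u)\,(K_G-K)(u)\,V(u,s).
$$

Equations (A2) and (B10) with $p=0$ bound the first norm in the lemma. The second vector equals

$$
(V-V_G)(t,s)\,c_\Lambda^\#V(s)\Omega+V_G(t,s)\big[c_\Lambda^\#V(s)\Omega-c^\#V_G(s)\Omega_G\big].
$$

Its first part is $O(g)$ by (B10) with $p=1$, and its second part by the bound just proved. ∎

### 4. Weight of a single excitation

**Lemma 4.** *One can fix $\varepsilon_0$, depending only on $T,\lambda_0,\alpha,\mathcal M$, so that for large $z$ every admissible star satisfies (R2).*

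*Proof.* Fix $t$ and put $\vartheta=\varepsilon(t)\theta_*(t)$. By convexity in $\theta$, it suffices to show $\langle W_\star(\vartheta,t)-1\rangle_\zeta\le\theta_*(t)$.

Define $B\ge1$ on $\bigoplus_j\mathfrak k_j$ by $1+\vartheta B=\bigoplus_jw_j(\vartheta,t)|_{\mathfrak k_j}$. Then $\widetilde W(\vartheta,t)$ is the restriction to $\mathcal H$ of the weight $M_\vartheta$ of Lemma 1. By (B7), $\langle B\rangle_{\xi_G(u)}$ and $\langle B\rangle_{\eta_G(u)}$ are at most $2R^2+3$ for $u\le t$. Lemma 1 therefore applies on $[0,t]$, with constants that do not depend on $\varepsilon_0$.

Let $\Psi$ be $V(t)\Omega$ or $V(t,u)c^\#_\Lambda(u)V(u)\Omega$, and let $\Psi_G$ be its counterpart in Lemma 3. Apply (A1), halving $\theta$ at the insertion of $c^\#$. This gives $\langle M_{\theta_1}\rangle_{\Psi_G}\le C$ with $\theta_1=\frac12\alpha e^{-\gamma T}$. If $\varepsilon_0\le\theta_1$, convexity in $\theta$ yields

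$$
\langle M_\vartheta-1\rangle_{\Psi_G}\le C\vartheta .
$$

Since $M_\vartheta-1\ge0$,

$$
\langle M_\vartheta-1\rangle_\Psi\le\langle M_\vartheta-1\rangle_{\Psi_G}+2\|M_\vartheta\Psi\|\,\|\Psi-\Psi_G\|\le C\vartheta+C'g .
$$

Here we used Lemma 3 and $\|M_\vartheta\Psi\|^2\le\langle\widetilde W(2\vartheta,t)\rangle_\Psi\le C'$, which follows from (B5), (B10) and $\varepsilon_0\le1/4$.

Each of $V(t)\xi_\star(u)$ and $V(t)\eta_\star(u)$ is a linear combination of two such vectors $\Psi$. By Lemma 3 and (A2), the coefficients are at most $C+C'g$, hence at most $C+1$ for large $z$. Thus

$$
\langle W_\star(\vartheta,t)-1\rangle_\zeta\le C_1\varepsilon_0\theta_*(t)+C'g,
$$

with $C_1$ independent of $\varepsilon_0$. Choose $\varepsilon_0=\min\{1/4,\theta_1,1/(2C_1)\}$. This fixes $\kappa$ and all constants $C'$. Then take $z$ so large that $C'g\le\theta_*(T)/2$. ∎

### 5. Local anomalous term

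**Lemma 5.** *If two admissible stars differ by one additional child $j$, their means $e_\star(t)$ differ by at most $C'g\int_0^t|e_j|+C'g^2$.*

*Proof.* Let $V$ be the propagator of the smaller star, acting trivially on $\mathcal H_j$, and let $V'$ be that of the larger star. Put $Z=-\sigma_j(d^\dagger A_j+\text{h.c.})$. Two applications of Duhamel's formula give $V'(t)\Omega=\Psi_0+g\Psi_1+g^2\Psi_2$, where

$$
\Psi_0=V(t)\Omega,\qquad\Psi_1=-i\int_0^tdu\,V(t,u)Z(u)V(u)\Omega,
$$

$$
\Psi_2=-\int_0^tdu\int_0^udu'\,V'(t,u)Z(u)V(u,u')Z(u')V(u')\Omega .
$$

Apart from the unitary $V'$, each integrand is a finite sum of tensor products of time-ordered vectors, one for the smaller star and one for branch $j$. Both factors are controlled by (B10), or by the boundedness of $A_j$ for a boundary branch. So $\|\Psi_1\|$, $\|\Psi_2\|$, $\|d^\#\Psi_0\|$, $\|d^\#\Psi_1\|$ and $\|d^\#V'(t)\Omega\|$ are at most $C'$.

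The difference of the means is therefore $g\langle\Psi_0,d\Psi_1\rangle+g\langle\Psi_1,d\Psi_0\rangle$, up to $C'g^2$. Since $\Psi_0$ contains the factor $\Omega_j$, each term of these two integrands carries a factor $e_j(u)$ or $e_j^*(u)$. ∎

### 6. Induction over the height

Put $\delta_*(t)=C_2\,g\,e^{C_2t}$, with $C_2$ chosen below. Take $z$ so large that Lemma 4 applies and $(\lambda_0+2)\delta_*(T)\le1$. We claim that at every height the branches of types $\sigma=\pm$ have three properties.

1. They are regular.
2. $|e_\sigma|\le\delta_*$ and $|e_+-e_-|\le g\delta_*$.
3. Some Hilbert space contains $Q_\sigma\mathcal H_\sigma$ isometrically, together with a realization $(\xi,\eta)$ of the BDMFT solution, such that $\|\xi_\sigma-\xi\|+\|\eta_\sigma-\eta\|\le\delta_*$ on $[0,T]$.

All three are immediate at height $0$. Assume them at height $\ell$. Consider a star with $k\in\{z-2,z-1,z\}$ children of that height, where child $j$ has type $\sigma_j$ and $|\sum_j\sigma_j-m|\le1$. Then

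$$
|f-\lambda\phi|=g\,\Big|\frac{e_++e_-}2\sum_j\sigma_j+\frac k2(e_+-e_-)\Big|\le(\lambda_0+2)\delta_* .
$$

The star is admissible, and hence regular by Lemmas 2 and 4.

In the direct sum of the spaces from property 3, the vectors $k^{-1/2}\bigoplus_j\sigma_j\xi$ and $k^{-1/2}\bigoplus_j\sigma_j\eta$ realize the BDMFT solution. This realization is at distance at most $C(\delta_*+g^2)$ from the data (B11). Its output is again a realization of the solution, and by (A4) it is within $C(g^2+\int_0^t\delta_*)$ of the output of (B11).

Now apply the isometry $V_G(T)^\dagger V(T)$ to $\mathcal H$. By Lemma 3, it maps $\Omega$ to within $C'g$ of $\Omega_G$. It also maps $V(t)^\dagger c_\Lambda^\#V(t)\Omega$ to within $C'g$ of $V_G(t)^\dagger c^\#V_G(t)\Omega_G$. In this common space,

$$
|e_\star|+\|\xi_\star-\xi\|+\|\eta_\star-\eta\|\le C'\Big(g+\int_0^t\delta_*\Big). \tag{B12}
$$

Both types at height $\ell+1$ arise by adding one child to the same admissible star, which has $z-2$ children and sign sum $m$. Lemma 5 thus gives

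$$
|e_+-e_-|\le gC'\Big(g+\int_0^t\delta_*\Big). \tag{B13}
$$

The constants $C'$ do not depend on $C_2$. Let $C_2$ be the larger of those in (B12) and (B13). Since $C_2(g+\int_0^t\delta_*)=\delta_*(t)$, the induction closes.

The center is one of the stars just considered, so (B12) bounds its condensate and Green's function as in Eq. (7). By Lemma 3 and (A3), its state vector is within $C'g$ of the BDMFT state in the norm $\|N\cdot\|$. Taking the partial trace gives the last term of Eq. (7). Equation (B9) gives Eq. (8) with $\theta=\theta_*(T)$.

## Appendix C: Thermodynamic limit

It remains to remove the cutoffs and the boundary terms. We combine a weighted particle number with a truncation, as in work on bosonic light cones [18]. Here $z$ is fixed, and constants with subscript $z$ may depend on it.

*Tail bound.* Let $\mathcal U$ be the untruncated evolution on the open ball of radius $L$. For a site $i$, put $N_i=\sum_jp_jn_j$ with $p_j=(2z)^{-\mathrm{dist}(i,j)}$. Then $\sum_jp_j\le2$, so Jensen's inequality gives $\langle e^{\alpha N_i}\rangle\le\mathcal M^2$ initially.

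Conjugation with $e^{\theta N_i/2}$ multiplies $b_j^\dagger b_k$ by $e^{\theta(p_j-p_k)/2}$. For neighbors, $|p_j-p_k|\le2z\min(p_j,p_k)$, and $|\langle b_j^\dagger b_k\rangle|\le\langle n_j+n_k\rangle/2$. Hence, for $\theta\le1$ and in each sector of fixed particle number,

$$
i[H,e^{\theta N_i}]\le C_z\theta N_ie^{\theta N_i}.
$$

So $\langle e^{\theta(t)N_i}\rangle$ does not increase if $\dot\theta=-C_z\theta$. An insertion of $b_0^\#$ or $\beta_0^\#$ is handled by

$$
\langle(n_0+1)e^{\theta N_i}\rangle^2\le\langle(n_0+1)^2\rangle\langle e^{2\theta N_i}\rangle .
$$

Thus the evolved vector, with or without one such insertion at an earlier time, satisfies $\langle e^{\theta_zn_i}\rangle\le C_z$ for some $\theta_z\in(0,\alpha]$, uniformly in $i$ and $L$.

*Truncation.* Give site $i$ the cutoff $\Lambda(i)=\Lambda+\Lambda_z\,\mathrm{dist}(0,i)$, where $\Lambda\ge z$ and $\Lambda_z=\lceil4\theta_z^{-1}\ln(2z)\rceil$. On the vectors above, truncating a bond with inner end $i$ changes the action of $H$ by at most $C_ze^{-\theta_z\Lambda(i)/4}$. These errors sum to at most $C_ze^{-\theta_z\Lambda/4}$.

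The same bound holds for the truncation of the initial state and for the replacement of $b_0$ by $\beta_0$. Since $\|\beta_0\|^2=\Lambda$, Duhamel's formula shows that truncation changes $\phi_z$, $\mathbf G_z$ and the matrix elements of $\rho_z$ by at most $C_z\Lambda e^{-\theta_z\Lambda/4}$, uniformly in $L$.

*Boundary terms.* We use the Lieb-Robinson bound [19] in its series form. Suppose the degree is at most $z$, the bond terms have norm at most $J$, and the on-site terms are arbitrary. If $O'$ acts on one site at distance $r$ from the support of $O$, then evolution for a time $\tau$ gives

$$
\|[O(\tau),O']\|\le2\|O\|\|O'\|\sum_{k\ge r}\frac{(4zJ\tau)^k}{k!}.
$$

Let $O$ be supported in the ball of radius $r\ge\Lambda$. Within radius $2r+1$ we may take $J=8\Lambda_zr$. Compare the full truncated evolution with its restriction to the ball of radius $2r$. Apply Duhamel's formula to the at most $z^{2r+1}$ bonds that leave this ball, and the Lieb-Robinson bound to the restricted evolution. The two evolved operators differ by at most

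$$
2\tau Jz^{2r+1}\|O\|\sum_{k\ge r}(32ez\Lambda_z\tau)^k\le2^{-r}\|O\|,
$$

provided $\tau\le\tau_z$, where $\tau_z$ does not depend on $r$.

Repeat this step $q=\lceil T/\tau_z\rceil$ times, doubling the radius each time. Any operator $O$ on site $0$ then evolves to within $2^{1-r}\|O\|$ of an operator determined by the Hamiltonian in the ball of radius $2^qr$. At fixed $\Lambda$, the truncated correlation functions therefore converge as $L\to\infty$, and their limits do not depend on terms attached to the leaves.

*Conclusion.* The truncation error tends to zero as $\Lambda\to\infty$, uniformly in $L$. Hence the untruncated quantities converge as $L\to\infty$. Their limits equal those of the trees of Appendix B, taken first as $L\to\infty$ and then as $\Lambda\to\infty$. The bounds of Appendix B are uniform in $L$ and $\Lambda$. The weighted trace norm and the exponential moment are lower semicontinuous under convergence of matrix elements. This proves Theorem 2. ∎

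## References

[1] M. Greiner, O. Mandel, T. W. Hänsch, and I. Bloch, Nature **419**, 51 (2002).

[2] M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

[3] C. Kollath, A. M. Läuchli, and E. Altman, Phys. Rev. Lett. **98**, 180601 (2007).

[4] B. Sciolla and G. Biroli, Phys. Rev. Lett. **105**, 220401 (2010); M. Snoek, Europhys. Lett. **95**, 30006 (2011).

[5] K. Byczuk and D. Vollhardt, Phys. Rev. B **77**, 235106 (2008).

[6] A. Hubener, M. Snoek, and W. Hofstetter, Phys. Rev. B **80**, 245109 (2009); M. Snoek and W. Hofstetter, arXiv:1007.5223.

[7] P. Anders, E. Gull, L. Pollet, M. Troyer, and P. Werner, New J. Phys. **13**, 075013 (2011).

[8] H. U. R. Strand, M. Eckstein, and P. Werner, Phys. Rev. X **5**, 011038 (2015), arXiv:1405.6941.

[9] S. Farhat, D. Périce, and S. Petrat, arXiv:2501.05304.

[10] S. Farhat, D. Périce, and S. Petrat, arXiv:2603.29562.

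[11] G. Semerjian, M. Tarzia, and F. Zamponi, Phys. Rev. B **80**, 014524 (2009).

[12] G. Park, J. Gray, and G. K.-L. Chan, arXiv:2504.07344; M. Chertkov, arXiv:2607.10899.

[13] M. Fantechi and M. Merkli, arXiv:2504.20891.

[14] É. Cancès, A. Kirsch, and S. Perrin-Roussel, arXiv:2406.03384.

[15] A. Georges, G. Kotliar, W. Krauth, and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).

[16] P. Pickl, Lett. Math. Phys. **97**, 151 (2011).

[17] M. Lewin, P. T. Nam, and B. Schlein, Amer. J. Math. **137**, 1613 (2015).

[18] N. Schuch, S. K. Harrison, T. J. Osborne, and J. Eisert, Phys. Rev. A **84**, 032309 (2011); T. Kuwahara, T. V. Vu, and K. Saito, Nat. Commun. **15**, 2520 (2024).

[19] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019).
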